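\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}

\title{The syzygies of Koszul modules with resonance of expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ have dimension $n$ and let $K\subseteq\wedge^2V$ be a subspace of dimension $m\leq 2n-3$. We compute the minimal free resolution of the Koszul module $W(V,K)$ when $K$ is general and, for $m\geq n-1$, whenever the resonance variety has the expected dimension. This yields the sharp lower bound for the Hilbert function of every Koszul module in this range, and it shows that the affine resonance scheme of a general $K$ is reduced for $n-1\leq m\leq 2n-4$. The range $m\geq 2n-2$ is not settled here.
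\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n\geq 4$, let $S=\Sym V$ and let $K\subseteq \wedge^2V$ be a subspace of dimension $m$. The \emph{Koszul module} $W(V,K)$ of Papadima and Suciu \cite{PS15} is the graded $S$-module whose component $W_q(V,K)$ is the middle homology of
\begin{equation}\label{eq:def}
K\otimes S_q\lra V\otimes S_{q+1}\lra S_{q+2},
\end{equation}
where both arrows are Koszul differentials. It is supported on the \emph{resonance variety}
\[
\mathcal{R}(V,K)=\{a\in V^\vee \mid 0\neq a\wedge b\in K^\perp \text{ for some } b\in V^\vee\}\cup\{0\}.
\]
These modules compute the Chen ranks of $1$-formal groups \cite{PS04} and they give a proof of Green's conjecture for general curves \cite{AFPRW19}; see \cite{Far26} for a survey. A basic problem is to find the Hilbert function and the syzygies of $W(V,K)$ when $K$ is general of a given dimension.

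The closest result is due to Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW19,AFPRW22}. They prove that $\mathcal{R}(V,K)=\{0\}$ forces $W_{n-3}(V,K)=0$, and they compute the Hilbert function if moreover $m=2n-3$. When $m<2n-3$ the resonance never vanishes. Aprodu, Farkas, Raicu and Suciu obtain formulas for the Hilbert function in large degrees if the resonance is a strongly isotropic union of linear spaces \cite{AFRS24,AFRS26}. This is the situation relevant to hyperplane arrangements, but the resonance of a general $K$ is typically not linear.

We solve the problem for all $m\leq 2n-3$. For $n-1\leq m\leq 2n-3$, we say that the resonance has the \emph{expected dimension} if its projectivization $\mathbf{R}\subseteq\PP^{n-1}$ satisfies
\begin{equation}\label{eq:expected}
\dim \mathbf{R}\leq 2n-3-m.
\end{equation}
This holds for a general $K$, by Lemma \ref{lem:general}. The easier case $m\leq n-2$ is treated in Remark \ref{rem:small}. With the convention that negative symmetric powers vanish, set
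\begin{equation}\label{eq:T}
T_j=\left(\wedge^{n+j-2}K\otimes\Sym^{j-2}V^\vee\right)\oplus\left(\wedge^{n+j-3}K\otimes\Sym^{j-4}V^\vee\right).
\end{equation}

\begin{mainthm}
Assume that $n-1\leq m\leq 2n-3$ and that the resonance has the expected dimension. Then the minimal graded free resolution of $W(V,K)$ has terms
\[
F_0=(\wedge^2V/K)\otimes S,\qquad
F_j=\left(\wedge^{j+2}V\otimes S(-j)\right)\oplus\left(T_j\otimes S(-j-n+4)\right)\quad (j\geq 1).
\]
\end{mainthm}

Thus the Betti numbers depend only on $n$ and $m$. They do not detect whether the resonance is singular, reducible or nonreduced. For $m=2n-3$ they can also be extracted from the theorem of \cite{AFPRW22} quoted above, so the new cases are those with nonzero resonance.

We draw two consequences. First, the resulting Hilbert function is a lower bound for that of \emph{every} Koszul module with the same $n$ and $m$, and equality characterizes the condition \eqref{eq:expected} (Corollary \ref{cor:bound}). This gives a lower bound for the Chen ranks of $1$-formal groups. Second, for a general $K$ with $n-1\leq m\leq 2n-4$ the annihilator of $W(V,K)$ is a radical ideal (Corollary \ref{cor:reduced}). This complements the reducedness criteria of \cite{AFRS24}, which concern linear components of the resonance.

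These results solve only a part of the problem. We prove nothing for $m\geq 2n-2$. In particular, we do not decide when $W_{n-4}(V,K)$ vanishes for a general $K$ of dimension $2n-2$, a question raised in \cite{AFRW24}.

Our starting point is the idea, due to \cite{AFPRW22}, of applying the Buchsbaum-Rim complex to the map $K\otimes\OO\to\Omega^1(2)$ on $\PP^{n-1}$. There the map is surjective and the complex serves to prove a single vanishing. We use instead that the complex remains exact under \eqref{eq:expected}, and that for $m\leq 2n-3$ it is short enough to stay exact on global sections in every twist. This shows that the relations among the elements of $K$ form a module with a linear resolution, which gives the second strand in the Main Theorem.

Section \ref{sec:background} contains the background. In Section \ref{sec:vanishing} we prove the exactness on global sections, and in Section \ref{sec:resolution} we deduce the Main Theorem. The consequences are in Section \ref{sec:consequences}.

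\section{Background}\label{sec:background}

We write $\PP=\operatorname{Proj}S\cong\PP^{n-1}$, so that the points of $\PP$ are the lines in $V^\vee$. For a coherent sheaf $\mathscr{F}$ we set $H^j_*(\mathscr{F})=\bigoplus_qH^j(\PP,\mathscr{F}(q))$, and for a graded module $M$ we set $\Tor_j(M)=\Tor^S_j(M,\CC)$.

\subsection{Koszul modules and sheaves}
Let $Z=H^0_*(\Omega^1_{\PP}(2))$. The Euler sequence identifies $Z_q$ with the kernel of $V\otimes S_{q+1}\to S_{q+2}$. Hence $Z$ is minimally resolved by a truncation of the Koszul complex, and
\begin{equation}\label{eq:TorZ}
\Tor_j(Z)=\wedge^{j+2}V,\qquad\text{concentrated in degree } j.
\end{equation}
The inclusion $K\subseteq\wedge^2V=H^0(\PP,\Omega^1_{\PP}(2))$ defines a map
\[
\varphi\colon K\otimes\OO_{\PP}\lra\Omega^1_{\PP}(2),
\]
whose kernel and cokernel we denote by $\mathscr{N}$ and $\mathscr{W}$. If $N=H^0_*(\mathscr{N})$, then \eqref{eq:def} gives an exact sequence
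\begin{equation}\label{eq:fourterm}
0\lra N\lra K\otimes S\lra Z\lra W(V,K)\lra 0.
\end{equation}
In particular, $\mathscr{W}$ is the sheaf associated with $W(V,K)$.

\subsection{Resonance as a degeneracy locus}
At a point $[a]\in\PP$, the transpose of $\varphi$ is the map
\[
V^\vee/\CC a\lra K^\vee,\qquad b\mapsto (a\wedge b)|_K.
\]
So $\mathbf{R}$ is exactly the locus where $\varphi$ is not surjective. The target of $\varphi$ has rank $n-1$, and \eqref{eq:expected} says that this locus has codimension at least $m-n+2$.

\begin{lemma}\label{lem:general}
Let $n-1\leq m\leq 2n-3$.
\begin{enumerate}
\item If $m\leq 2n-4$, then $\dim\mathbf{R}\geq 2n-3-m$. If $m=2n-3$, then \eqref{eq:expected} holds if and only if $\mathbf{R}$ is empty.
\item If $K$ is general, then \eqref{eq:expected} holds. Moreover, near the generic point of each component of $\mathbf{R}$, the sheaf $\mathscr{W}$ is a line bundle on the reduced scheme $\mathbf{R}$.
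\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Grassmannian of two-dimensional subspaces of $V^\vee$ has dimension $2n-4$, so it meets the projectivization of $K^\perp$ if $m\leq 2n-4$. Then $\mathbf{R}$ is nonempty, and the height bound for determinantal ideals gives the inequality. For the second assertion, note that if $0\neq a\wedge b\in K^\perp$, then the whole line through $[a]$ and $[b]$ lies in $\mathbf{R}$. Thus $\mathbf{R}$ cannot have dimension zero.

(2) The bundle $\Omega^1_{\PP}(2)$ is generated by $\wedge^2V$. By generic transversality \cite{Kle74}, for $m$ general sections the scheme $D_k$ where $\varphi$ has corank at least $k$ is either empty or of pure codimension $k(m-n+1+k)$, and $D_1\setminus D_2$ is smooth. This gives \eqref{eq:expected} and shows that $D_1\setminus D_2$ is dense in $\mathbf{R}$. Outside $D_2$ the sheaf $\mathscr{W}$ is locally cyclic, so it is locally isomorphic to $\OO_{D_1}$.
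\end{proof}

\subsection{The Buchsbaum-Rim complex}
We use the following standard statement, see \cite[Theorem A2.10]{Eis95} or \cite[Theorem B.2.2]{Laz04}.

\begin{theorem}\label{thm:BR}
Let $u\colon E\to F$ be a map of vector bundles of ranks $e\geq f$ on a smooth complex variety. Assume that the locus where $u$ is not surjective is empty or has codimension at least $e-f+1$. Then there is an exact sequence
\[
0\lra\mathscr{B}_{e-f-1}\lra\cdots\lra\mathscr{B}_0\lra E\overset{u}{\lra}F,
\]
where $\mathscr{B}_i=\wedge^{f+1+i}E\otimes\Sym^iF^\vee\otimes\det F^\vee$.
\end{theorem}

For $e=f$ this says that $u$ is injective. Since $\det\Omega^1_{\PP}(2)\cong\OO_{\PP}(n-2)$, under the hypothesis \eqref{eq:expected} we obtain an exact sequence
\begin{equation}\label{eq:BR}
0\lra\mathscr{B}_{m-n}\lra\cdots\lra\mathscr{B}_0\lra\mathscr{N}\lra 0,
\end{equation}
with terms
\begin{equation}\label{eq:Bi}
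\mathscr{B}_i=\wedge^{n+i}K\otimes\Sym^i\left(T_{\PP}(-2)\right)\otimes\OO_{\PP}(-n+2).
\end{equation}

\section{A vanishing result}\label{sec:vanishing}

We now pass from \eqref{eq:BR} to a resolution of the module $N$. Put $B_i=H^0_*(\mathscr{B}_i)$.

\begin{lemma}\label{lem:Bi}
For every $i\geq 0$ we have $H^j_*(\mathscr{B}_i)=0$ for $1\leq j\leq n-3$. Moreover,
\begin{align*}
\Tor_0(B_i)&=\wedge^{n+i}K\otimes\Sym^iV^\vee &&\text{in degree } n-2+i,\\
\Tor_1(B_i)&=\wedge^{n+i}K\otimes\Sym^{i-1}V^\vee &&\text{in degree } n-1+i,
\end{align*}
and $\Tor_j(B_i)=0$ for $j\geq 2$.
\end{lemma}

\begin{proof}
The Euler sequence presents $T_{\PP}(-2)$ as the quotient of $V^\vee\otimes\OO_{\PP}(-1)$ by the line subbundle $\OO_{\PP}(-2)$. Taking symmetric powers gives
\[
0\to\Sym^{i-1}V^\vee\otimes\OO_{\PP}(-i-1)\to\Sym^iV^\vee\otimes\OO_{\PP}(-i)\to\Sym^i\left(T_{\PP}(-2)\right)\to 0.
\]
As $H^j_*(\OO_{\PP})=0$ for $1\leq j\leq n-2$, the first claim follows, and the sequence remains exact after applying $H^0_*$. Tensoring as in \eqref{eq:Bi}, we get a free resolution of $B_i$ of length at most one. Its differential has linear entries, so it is minimal.
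\end{proof}

The bound on $m$ is used in the next step.

\begin{proposition}\label{prop:exact}
Assume that $n\leq m\leq 2n-3$ and that \eqref{eq:expected} holds. Let $\ell=m-n$. Then there are graded modules $N_0=N,N_1,\dots,N_{\ell+1}=0$ and exact sequences
\begin{equation}\label{eq:short}
0\lra N_{i+1}\lra B_i\lra N_i\lra 0\qquad (0\leq i\leq\ell).
\end{equation}
\end{proposition}

\begin{proof}
Split \eqref{eq:BR} into short exact sequences
\[
0\lra\mathscr{N}_{i+1}\lra\mathscr{B}_i\lra\mathscr{N}_i\lra 0,
\]
with $\mathscr{N}_0=\mathscr{N}$ and $\mathscr{N}_{\ell+1}=0$. We claim that for $0\leq i\leq\ell$,
\begin{equation}\label{eq:claim}
H^j_*(\mathscr{N}_i)=0\qquad\text{for } 1\leq j\leq n-3-(\ell-i).
\end{equation}
For $i=\ell$ this is Lemma \ref{lem:Bi}. The other cases follow by descending induction from the same lemma and the exact sequence
\[
H^j_*(\mathscr{B}_i)\lra H^j_*(\mathscr{N}_i)\lra H^{j+1}_*(\mathscr{N}_{i+1}).
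\]
Since $\ell\leq n-3$, the range in \eqref{eq:claim} contains $j=1$ whenever $i\geq 1$. Hence all the short exact sequences remain exact under $H^0_*$, and we can take $N_i=H^0_*(\mathscr{N}_i)$.
\end{proof}

\section{The minimal free resolution}\label{sec:resolution}

We begin with the module of relations.

\begin{proposition}\label{prop:N}
Under the hypotheses of the Main Theorem, $\Tor_j(N)$ is concentrated in degree $n-2+j$ and is isomorphic to $T_{j+2}$, for every $j\geq 0$.
\end{proposition}

\begin{proof}
If $m=n-1$, then $N=0$ by Theorem \ref{thm:BR}, and all the spaces $T_j$ vanish. So let $m\geq n$.

We show by descending induction on $i$ that $\Tor_j(N_i)$ is concentrated in degree $n-2+i+j$. This is trivial for $i=\ell+1$. Assume it for $i+1$ and consider the long exact sequence of \eqref{eq:short}. The source of the map
\[
\Tor_j(N_{i+1})\lra\Tor_j(B_i)
\]
lies in degree $n-1+i+j$, while by Lemma \ref{lem:Bi} its target lies in degree $n-2+i+j$. So this map is zero for all $j$, and we get exact sequences
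\[
0\lra\Tor_j(B_i)\lra\Tor_j(N_i)\lra\Tor_{j-1}(N_{i+1})\lra 0.
\]
Both outer terms lie in degree $n-2+i+j$, which completes the induction.

The same sequences give an isomorphism of vector spaces
\[
\Tor_j(N)\cong\bigoplus_{i\geq 0}\Tor_{j-i}(B_i)=\Tor_0(B_j)\oplus\Tor_1(B_{j-1}),
\]
where $B_{-1}=0$. By Lemma \ref{lem:Bi} the right-hand side is
\[
\left(\wedge^{n+j}K\otimes\Sym^jV^\vee\right)\oplus\left(\wedge^{n+j-1}K\otimes\Sym^{j-2}V^\vee\right)=T_{j+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Write $W=W(V,K)$ and let $I\subseteq Z$ be the image of $K\otimes S$ in \eqref{eq:fourterm}. By Proposition \ref{prop:N}, the module $N$ is generated in the positive degree $n-2$. Hence $\Tor_0(I)=K$, in degree zero, and for $j\geq 1$
\[
\Tor_j(I)\cong\Tor_{j-1}(N)\cong T_{j+1},\qquad\text{in degree } n-3+j.
\]
Consider the long exact sequence of $0\to I\to Z\to W\to 0$. The map $\Tor_0(I)\to\Tor_0(Z)$ is the inclusion $K\subseteq\wedge^2V$. For $j\geq 1$, the map $\Tor_j(I)\to\Tor_j(Z)$ is zero: by \eqref{eq:TorZ} its target lies in degree $j$, and $j<n-3+j$ because $n\geq 4$. Therefore
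\[
\Tor_0(W)=\wedge^2V/K,\qquad \Tor_1(W)=\wedge^3V,
\]
in degrees $0$ and $1$, and for $j\geq 2$ there is an exact sequence
\[
0\lra\wedge^{j+2}V\lra\Tor_j(W)\lra T_j\lra 0
\]
whose outer terms lie in degrees $j$ and $j+n-4$. As $T_1=0$, this is the assertion.
\end{proof}

\begin{remark}\label{rem:small}
Let $m\leq n-2$. A general $K$ is contained in a subspace of dimension $n-1$ satisfying \eqref{eq:expected}, so that $\varphi$ is injective. Then $N=0$ and the proof above applies unchanged, with all $T_j$ equal to zero. Thus the formula of the Main Theorem holds for a general $K$ of any dimension $m\leq 2n-3$.
\end{remark}

\begin{example}
Let $n=6$ and $m=8$. For a general $K$, the variety $\mathbf{R}$ is a union of $14$ lines in $\PP^5$. For every $K$ such that $\mathbf{R}$ is a curve, the Betti table of $W(V,K)$ is
\[
\begin{array}{c|cccccc}
 &0&1&2&3&4&5\\ \hline
0&7&20&15&6&1&-\\
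1&-&-&-&-&-&-\\
2&-&-&28&48&29&6
\end{array}
\]
\end{example}

\begin{remark}
For $m=2n-3$, the space $\Tor_n(W(V,K))\cong\Sym^{n-4}V^\vee$ lies in degree $2n-4$. So the socle of $W(V,K)$ is exactly $W_{n-4}(V,K)$, of dimension $\binom{2n-5}{n-4}$. This agrees with the Hilbert function found in \cite{AFPRW22}.
\end{remark}

\section{Hilbert functions and resonance schemes}\label{sec:consequences}

\subsection{The sharp lower bound}
Let $t_j=\dim T_j$, that is,
\[
t_j=\binom{m}{n+j-2}\binom{n+j-3}{n-1}+\binom{m}{n+j-3}\binom{n+j-5}{n-1},
\]
where $\binom{a}{b}=0$ whenever $a<b$. For $q\geq 0$ define
\begin{equation}\label{eq:h}
h_{n,m}(q)=(q+1)\binom{n+q}{q+2}-m\binom{n+q-1}{q}+\sum_{j\geq 2}(-1)^j\,t_j\binom{q+3-j}{n-1}.
\end{equation}

\begin{corollary}\label{cor:bound}
Let $K\subseteq\wedge^2V$ be any subspace of dimension $m\leq 2n-3$. Then
\[
\dim W_q(V,K)\geq h_{n,m}(q)\qquad\text{for all } q\geq 0,
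\]
with equality for all $q$ if $K$ is general. If $m\geq n-1$, the following are equivalent:
\begin{enumerate}
\item the resonance has the expected dimension;
\item equality holds for all $q\geq 0$;
\item equality holds for all sufficiently large $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\dim Z_q=n\dim S_{q+1}-\dim S_{q+2}=(q+1)\binom{n+q}{q+2}$. When Proposition \ref{prop:N} or Remark \ref{rem:small} applies, the sum in \eqref{eq:h} equals $\dim N_q$. Then \eqref{eq:fourterm} gives $\dim W_q(V,K)=h_{n,m}(q)$. This proves the equality for general $K$, as well as the implication from (1) to (2).

The space $W_q(V,K)$ is the fiber at $K$ of the cokernel of a map of vector bundles on the Grassmannian of $m$-dimensional subspaces of $\wedge^2V$. Its dimension is therefore upper semicontinuous. Since the Grassmannian is irreducible, the inequality follows.

Clearly (2) implies (3). If (3) holds, then $\mathscr{W}$ has the same Hilbert polynomial as for a general subspace. Its support $\mathbf{R}$ then has the same dimension as in the general case, and (1) follows from Lemma \ref{lem:general}.
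\end{proof}

Recall that the Chen ranks $\theta_k(G)$ of a finitely generated group $G$ are the ranks of the lower central series quotients of $G/G''$. Let $V=H_1(G,\CC)$ and let $K^\perp\subseteq\wedge^2H^1(G,\CC)$ be the kernel of the cup product. If $G$ is $1$-formal, then $\theta_{q+2}(G)=\dim W_q(V,K)$ for all $q\geq 0$, by \cite{PS04}; see also \cite{AFPRW22}. So Corollary \ref{cor:bound} gives the following.

\begin{corollary}
Let $G$ be a finitely generated $1$-formal group with $b_1(G)=n\geq 4$. Assume that the cup product $\wedge^2H^1(G,\CC)\to H^2(G,\CC)$ has rank $m\leq 2n-3$. Then $\theta_{q+2}(G)\geq h_{n,m}(q)$ for all $q\geq 0$. If $m\geq n-1$, equality holds for all $q$ exactly when the resonance of $G$ has the expected dimension.
\end{corollary}

\subsection{Reducedness}
Following \cite{AFRS24}, the \emph{resonance scheme} is the subscheme of $V^\vee$ defined by the annihilator of $W(V,K)$. Transversality describes it only at its generic points. The resolution allows us to exclude embedded components, including one at the origin.

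\begin{corollary}\label{cor:reduced}
Let $n-1\leq m\leq 2n-4$. If the resonance has the expected dimension, then $W(V,K)$ has no embedded primes. If $K$ is general, then the resonance scheme is reduced.
\end{corollary}

\begin{proof}
Write $W=W(V,K)$. For $j\geq n$ we have $\wedge^{j+2}V=0$, and also $T_j=0$, because $n+j-3>m$. By the Main Theorem, $W$ has projective dimension at most $n-1$. The Auslander-Buchsbaum formula then shows that $W$ has positive depth. Thus the irrelevant ideal is not associated to $W$, and
\begin{equation}\label{eq:inj}
W\subseteq H^0_*(\mathscr{W}).
\end{equation}

By Theorem \ref{thm:BR}, the sheaf $\mathscr{W}$ has a locally free resolution of length $m-n+2$. So its associated points have codimension at most $m-n+2$. Its support $\mathbf{R}$ has codimension at least $m-n+2$, hence these points are exactly the generic points of $\mathbf{R}$. This proves the first claim.

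Now let $K$ be general, and let $f\in S$ be a homogeneous polynomial vanishing on the set $\mathbf{R}$. By Lemma \ref{lem:general}, multiplication by $f$ on $\mathscr{W}$ is zero at every associated point, so it is zero. Then $fW=0$ by \eqref{eq:inj}. The reverse inclusion is clear, so $\Ann W$ is the radical homogeneous ideal of $\mathbf{R}$.
\end{proof}

\subsection{Concluding remarks}
The bound $m\leq 2n-3$ cannot be removed from the Main Theorem. Suppose that $m=2n-2$ and that the resonance vanishes. The complex \eqref{eq:BR} is still exact, and $\mathscr{B}_0$ has no sections in degrees below $n-2$. However, $\dim Z_{n-3}=(2n-3)\dim S_{n-3}$, so \eqref{eq:fourterm} gives
\[
\dim N_{n-3}\geq\dim S_{n-3}>0.
\]
Thus $N$ contains relations that do not come from sections of $\mathscr{B}_0$, and Proposition \ref{prop:exact} fails. In degree $n-4$, the map $K\otimes S_{n-4}\to Z_{n-4}$ is then a map between spaces of the same dimension. The question of \cite{AFRW24} is whether it is an isomorphism for a general $K$, and our method does not answer it.

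\end{document}
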